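# Rank-one divisors and harmonic morphisms to trees: sharp thresholds in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Norine characterized hyperelliptic graphs by harmonic morphisms of degree two to trees, and deduced that hyperellipticity is invariant under regular subdivision. We extend both results. On a metric graph with a $d$-edge-connected model, or with a loopless $(d-1)$-connected model and $d\ge4$, every divisor of degree $d$ and positive rank comes from a harmonic morphism of degree $d$ to a tree. Neither connectivity bound can be lowered. The property "gonality at most $d$" is invariant under regular subdivision exactly when $d\le3$. The ratio of discrete to metric gonality has supremum $2$.

## 1. Introduction

Graphs are finite and connected, have at least one edge, and may have multiple edges. Loops are allowed only in Theorem A and §§2–3. For $A\subset V=V(G)$, let $\delta(A)$ be the set of edges with exactly one end in $A$. Write $\Gamma(G)$ for the metric graph with unit edge lengths, and $\sigma_k(G)$ for $G$ with every edge divided into $k$ edges. The *gonality* $\operatorname{gon}$ is the least degree of a divisor of positive rank.

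Let $\varphi:\Gamma'\to T$ be a continuous piecewise linear map with integer slopes from a metric graph to a metric tree. For $x\in\Gamma'$ and a direction $\tau$ at $\varphi(x)$, let $\mu(x,\tau)$ be the sum of the slopes of $\varphi$ along the directions at $x$ that map to $\tau$. The map is *harmonic* if $\mu(x,\tau)=m(x)$ is independent of $\tau$, and *finite* if it contracts no segment. Its fibres are the divisors $\sum_{\varphi(x)=t}m(x)x$, and its degree is their common degree.

Following [MT], a divisor $D$ on $\Gamma$ is *tree-induced* if some $\Gamma'$, obtained by attaching trees to $\Gamma$, has a finite harmonic morphism to a tree with a fibre whose retraction to $\Gamma$ is equivalent to $D$. Tree-induced divisors have positive rank. The question is when the converse holds.

### Previous results

Baker and Norine [BN, §5] proved that a 2-edge-connected graph of genus at least two, with more than two vertices, has a divisor of degree 2 and rank 1 if and only if it has a non-degenerate harmonic morphism of degree 2 to a tree. This equivalence has been extended as follows.

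* Corry and Steiner [CP, Theorem 10.24] treated degree $d$ on $d$-edge-connected *finite* graphs. See also [ADMYY] for $d=3$.
* On *metric* graphs, Chan [C] treated degree 2. Melo and Zheng treated degree 3, first for 3-edge-connected graphs [MZ1] and then for all graphs other than "necklaces" [MZ2]. An example of Luo [ABBR, Example 5.13] shows that degree 3 needs some hypothesis.
* Mascuch and Teixidor i Bigas [MT] treated all degrees on metric graphs that become trees when parallel edges are identified.

Baker and Norine also showed that $G$ is hyperelliptic if and only if $\sigma_k(G)$ is. Baker [B, Conjecture 3.14] conjectured that gonality is always invariant under $\sigma_k$. Van Dobben de Bruyn, Smit and van der Wegen [DSW] disproved this with graphs for which $\operatorname{gon}G=6n$ and $\operatorname{gon}\sigma_2(G)=5n$. They also proved that $\operatorname{gon}G/\operatorname{gon}\Gamma(G)\le2$. This left the optimal constant between $6/5$ and $2$.

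### New results

**Theorem A.** *Let $\Gamma$ be a metric graph with model $G$ and arbitrary edge lengths. Suppose that:*

* **(H1)** *deleting at most $d$ edges of $G$ never leaves more than two components;*
* **(H2)** *if $|\delta(A)|<d$ and some $v\in A$ has two distinct neighbours outside $A$, then $A=\{v\}$ and $v$ carries no loop.*

*Then every divisor of degree $d$ and positive rank on $\Gamma$ is tree-induced. The hypotheses hold if*

* *(a) $G$ is $d$-edge-connected, or*
* *(b) $d\ge4$ and $G$ is loopless and $(d-1)$-vertex-connected.*

Part (a) extends [MZ1] to all degrees, and the Corry–Steiner existence statement to arbitrary lengths. Part (b) goes below edge-connectivity $d$. For example, it settles degree four on all loopless 3-connected graphs. The hypotheses also hold whenever the edge-connectivity exceeds $2d/3$ and every cut with fewer than $d$ edges is a matching. Theorem A does not contain the low-connectivity cases of [C, MZ2, MT].

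**Theorem B.** *For every $d\ge4$ there is a graph $G$, both $(d-1)$-edge-connected and $(d-2)$-vertex-connected, such that $\Gamma(G)$ has a positive-rank divisor of degree $d$ but no tree-induced divisor of degree at most $d$.*

**Theorem C.**

1. *If $\operatorname{gon}\Gamma(G)=d$ and $G$ is $d$-edge-connected, then $\operatorname{gon}G=d$.*
2. *If $\operatorname{gon}\Gamma(G)=d$, then $\operatorname{gon}G\le\max(d,2d-3)$. In particular, for $d\le3$ and all $G$ and $k$, we have $\operatorname{gon}\sigma_k(G)=d$ if and only if $\operatorname{gon}G=d$.*
3. *For every $d\ge4$ there is a graph with $\operatorname{gon}\sigma_2(G)\le d<\operatorname{gon}G$.*
4. *For every $\varepsilon>0$ there is a graph with $\operatorname{gon}G>(2-\varepsilon)\operatorname{gon}\sigma_2(G)$.*

**Borrowed ideas.** The cell structure and tropical convexity of linear systems come from [HMY]. The link between trees in a linear system and harmonic morphisms is developed in [L2, K]. The folding and grafting in Step 5 below appear in [MZ1, MT]. Theorem B builds on Luo's example. The examples in §6 develop the "tricycle" mechanism of [DSW], and Lemma 2 refines their factor-two bound.

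## 2. Coordinates on a linear system

The coefficient of $\operatorname{div}f$ at a point is the sum of the outgoing slopes of $f$ there. We call the points of an effective divisor *chips*. We use three standard facts.

* **(F1)** If $E$ and $E+\operatorname{div}f$ are effective of degree $d$, then the absolute slopes of $f$ across a generic level set $\{f=c\}$ sum to at most $d$. (Sum $\operatorname{div}f$ over $\{f>c\}$.) Hence the slopes of $f$ are bounded by $d$, and $f(v)=f(w)$ whenever more than $d$ edges join $v$ and $w$.
* **(F2)** [L1] If the model is loopless and every vertex lies in an effective divisor equivalent to $D$, then $D$ has positive rank.
* **(F3)** [HKN] A divisor on $G$ has the same rank on $G$ and on $\Gamma(G)$. Hence $\operatorname{gon}\Gamma(G)\le\operatorname{gon}\sigma_k(G)\le\operatorname{gon}G$.

Call an effective divisor *thin* if it has at most one chip in the interior of each edge. Two chips inside one edge can be moved apart until one reaches an endpoint. Repeating this *thinning* makes any effective divisor thin, preserves its class, and removes no chips from $V$.

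Fix a thin divisor $D$ of degree $d$. Identify each edge $e$ with $[0,\ell_e]$, running from $e^-$ to $e^+$. Let $p_e$ be the position of the interior chip of $D$ on $e$, or $0$ if there is none. For $h\in\mathbb R^V$ put
$$s_e(h)=p_e+h(e^-)-h(e^+).$$
There is a unique rational function $f_h$ extending $h$ such that $D_h:=D+\operatorname{div}f_h$ is effective of degree at most one on every open edge. Its slope at a general point $y\in e$ is
$$\big\lceil (y-s_e(h))/\ell_e\big\rceil-\big\lceil (y-p_e)/\ell_e\big\rceil. \tag{1}$$
The edges containing an interior chip of $D_h$ form the set
$$S(h)=\{e:s_e(h)\notin\ell_e\mathbb Z\},$$
and the chip on such an edge lies at $s_e(h)\bmod\ell_e$.

For a half-edge $\eta$, let $n_\eta(h)$ be the outgoing slope of $f_h$ along $\eta$. By (1), it equals
$$\lfloor s_e/\ell_e\rfloor\ \text{ at }e^+,\qquad \lceil p_e/\ell_e\rceil-\lceil s_e/\ell_e\rceil\ \text{ at }e^-. \tag{2}$$
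Thus, if $\eta$ leads from $v$ to $w$, then $n_\eta(h)$ is a nondecreasing, upper semicontinuous function of $h(w)-h(v)$. Also
$$D_h(v)=D(v)+\sum_{\eta\text{ at }v}n_\eta(h).$$

Let $M=\{h:D_h\ge0\}$. Its quotient $\overline M$ by constants parametrizes the thin divisors equivalent to $D$. By semicontinuity and (F1), $\overline M$ is compact. By monotonicity, $M$ is closed under pointwise maximum. The paths $s\mapsto\max(h-s,h')$ then show that $\overline M$ is connected.

The hyperplanes $s_e(h)\in\ell_e\mathbb Z$, for non-loop edges $e$, divide $\overline M$ into finitely many relatively open cells. On each cell, $S(h)$ and the vertex coefficients of $D_h$ are constant. The cell of $h$ is parallel to the space of functions that are constant on the components of $G-S(h)$.

## 3. Proof of Theorem A

We first check (a) and (b). Splitting a $\lambda$-edge-connected graph into three or more components requires at least $3\lambda/2$ edges. This gives (H1) in both cases, since $3(d-1)/2>d$ for $d\ge4$. In case (a), (H2) is vacuous.

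In case (b), suppose that $A$ and $v$ violate (H2). Choose $u\in A\setminus\{v\}$ and $w\notin A$. By Menger's theorem there are $d-1$ internally disjoint $u$–$w$ paths. At most one passes through $v$. The others use distinct edges of $\delta(A)$ avoiding $v$, but there are at most $d-3$ such edges, a contradiction.

Now assume (H1) and (H2), and let $D$ be thin, of degree $d$ and positive rank.

### Step 1. $\overline M$ is a tree

Since $|S(h)|\le d$, (H1) shows that all cells have dimension at most one. So $\overline M$ is a finite connected graph, possibly a point. We call its cells *nodes* and *segments*.

Moving in a direction $\tau$ replaces $h$ by $h-\epsilon\mathbf 1_{A(\tau)}$ for a nonempty proper subset $A(\tau)\subset V$. We give this move length $\epsilon$ and say that it *lowers* $A(\tau)$. The reverse move lowers the complement. Inside the segment, every edge of $\delta(A(\tau))$ has an interior chip.

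Distinct directions at a point lower disjoint sets. Otherwise they lower sets $A,B$ with $A\cap B\ne\emptyset$ and, say, $A\not\subset B$. For small $0<\beta<\alpha$, the set $M$ then contains
$$\max(h-\alpha\mathbf 1_A,\ h-\beta-\alpha\mathbf 1_B)=h-\beta\mathbf 1_{A\setminus B}-\alpha\mathbf 1_{A\cap B}.$$
This is a two-dimensional family in $\overline M$, a contradiction.

Fix $v\in V$ and orient every segment in the direction that lowers $v$. Each node has out-degree at most one. There is no directed cycle, because $\sum_w(h(w)-h(v))$ strictly increases along the orientation. Hence $\overline M$ is a tree, and the orientation has a unique sink $\psi(v)$. A direction lowers $v$ exactly when it points towards $\psi(v)$.

For $t\in\overline M$, choose a representative $h_t$, and write $f_t$, $D_t$ and $n_\eta(t)$ accordingly.

### Step 2. A minimal subtree

Put $\kappa(v)=2$ if $v$ carries a loop with no interior chip of $D$, and $\kappa(v)=1$ otherwise. Let
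$$M_v=\{t\in\overline M:D_t(v)\ge\kappa(v)\}.$$
This compact set is nonempty. If $\kappa(v)=1$, thin an effective divisor in the class of $D$ that contains $v$. If $\kappa(v)=2$, thin one that contains an interior point of the loop. No $D_h$ has a chip inside that loop, and thinning does not move a lone interior chip. So the loop held at least two chips, and they all end at $v$.

Choose points $t_v\in M_v$ whose convex hull $T\subset\overline M$ has least total length. Let $\varphi(v)$ be the point of $T$ nearest to $\psi(v)$. Within $T$, a direction lowers $v$ exactly when it points towards $\varphi(v)$. Therefore, for $t\in T$,
$$h_t(w)-h_t(v)=h_{\varphi(v)}(w)-h_{\varphi(v)}(v)-\rho_{vw}(t), \tag{3}$$
where $\rho_{vw}(t)$ is the length of $[\varphi(v),t]\cap[\varphi(v),\varphi(w)]$.

It follows that, for every $\eta$ at $v$, the number $n_\eta(t)$ is nonincreasing as $t$ moves away from $\varphi(v)$. In particular $\varphi(v)\in M_v$.

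If $T$ is not a point, every leaf $t$ has a *private vertex*, meaning a vertex $u$ with $M_u\cap T=\{t\}$. Otherwise we could choose every $t_v$ in $T\setminus\{t\}$ and shorten $T$. A private vertex of $t$ satisfies $\varphi(u)=t$.

### Step 3. Extending $\varphi$ over the edges

For an edge $e=vw$, let $g_e$ be the restriction of $f_{\varphi(v)}-f_{\varphi(w)}$ to $e$, normalized to vanish at $v$. By (1) and (3), $g_e$ is nondecreasing from $v$ to $w$, and $g_e(w)=\operatorname{dist}(\varphi(v),\varphi(w))$.

Send $x\in e$ to the point of $[\varphi(v),\varphi(w)]$ at distance $g_e(x)$ from $\varphi(v)$. This defines a piecewise linear map $\varphi:\Gamma\to T$ with integer slopes.

For $t\in T$, define a rational function $F_t$ by
$$F_t|_e=f_{\varphi(v)}-\min(g_e,\rho_{vw}(t))+\text{const},\qquad F_t(v)=h_t(v).$$
By (3), $F_t(w)=h_t(w)$, so these pieces fit together. Both definitions are unchanged if $v$ and $w$ are exchanged. Put
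$$E_t=D+\operatorname{div}F_t,\qquad m(x)=E_{\varphi(x)}(x).$$
On every edge at $v$ we have $F_{\varphi(v)}=f_{\varphi(v)}$. Hence
$$m(v)=D_{\varphi(v)}(v)\ge\kappa(v).$$

For $x\in e$, the geometry of the tree gives
$$2\min(g_e(x),\rho_{vw}(t))=g_e(x)+\operatorname{dist}(\varphi(v),t)-\operatorname{dist}(t,\varphi(x)).$$
Consequently the function
$$F_t-F_{t'}-\tfrac12\big(\operatorname{dist}(t,\varphi(\cdot))-\operatorname{dist}(t',\varphi(\cdot))\big)$$
is constant on each edge, hence on $\Gamma$. Take $t'=\varphi(x)$ and sum the outgoing slopes at $x$. If $t$ lies in direction $\tau$ from $\varphi(x)$, we obtain
$$E_t(x)=m(x)-\mu(x,\tau). \tag{4}$$

### Step 4. Every $E_t$ is effective

On $e=vw$, the function $F_t$ is the maximum of $f_{\varphi(v)}+c$ and $f_{\varphi(w)}+c'$ for some constants $c,c'$. So $E_t$ is effective inside $e$.

By (4), it remains to prove $\mu(v,\tau)\le m(v)$ for each vertex $v$ and each direction $\tau$ of $T$ at $\varphi(v)$. Let $N$ be the set of neighbours of $v$ in $A(\tau)$. Then
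$$\mu(v,\tau)=\sum_{w\in N}\ \sum_{\eta:v\to w}\big(n_\eta(\varphi(v))-n_\eta(\varphi(w))\big). \tag{5}$$
For the other half-edges at $v$, (3) shows that $n_\eta$ does not change as we move from $\varphi(v)$ into the branch $\tau$.

If $N$ is empty, then $\mu(v,\tau)=0$. If $N=\{w\}$, then (5) equals $m(v)-D_{\varphi(w)}(v)\le m(v)$.

Suppose $|N|\ge2$. Take $t_1$ slightly beyond $\varphi(v)$ in direction $\tau$, so that it is interior to a segment and lies on $[\varphi(v),\varphi(w)]$ for all $w\in N$. We claim that $D_{t_1}(v)=0$.

Suppose not. Then $D_{t_1}$ has a chip at $v$ and one inside each edge of $\delta(A(\tau))$, so this cut has fewer than $d$ edges. By (H2), $V\setminus A(\tau)=\{v\}$ and $\kappa(v)=1$. Some leaf of $T$, possibly $\varphi(v)$ itself, does not lie in direction $\tau$. Its private vertex is outside $A(\tau)$, so it is $v$. But $M_v\cap T$ contains both $\varphi(v)$ and $t_1$. This contradiction proves the claim.

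As we move from $t_1$ to $\varphi(w)$, where $w\in N$, every $n_\eta$ at $v$ is nonincreasing. The coefficient $D_t(v)$ starts at zero and stays nonnegative, so none of these $n_\eta$ changes. We may therefore replace each $\varphi(w)$ by $t_1$ in (5). This gives
$$\mu(v,\tau)=m(v)-D_{t_1}(v)=m(v).$$

### Step 5. Folding and grafting

We now know that $m(x)\ge\mu(x,\tau)$ everywhere. Fix $t\in T$. By (4), the set $U=\{x:m(x)=0\}$ consists of the points outside $V\cup\operatorname{supp}E_t$ near which $\varphi$ is constant. It is a finite disjoint union of open intervals, whose endpoints have $m\ge1$.

If the two endpoints of such an interval coincide, the interval is the interior of a loop at a vertex $v$. Since $E_t$ and $D$ agree inside loops, we then have $m(v)\ge\kappa(v)=2$.

For each interval $I$ of $U$, attach to $T$ at $\varphi(I)$ a new leg half as long as $I$. Redefine $\varphi$ on $I$ by folding $I$ onto this leg with slope one. Set $m=2$ at the midpoint of $I$ and $m=1$ elsewhere on $I$. The resulting map to the enlarged tree $\widehat T$ contracts no segment. It still satisfies $m(x)\ge\mu(x,\tau)$, with equality on $U$.

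The inequality is strict at only finitely many points $x$. Indeed, each such $x$ lies in the support of $E_{t'}$, where $t'$ is a leaf of $T$ or the base of a new leg.

At each such $x$, and for each $\tau$, attach $m(x)-\mu(x,\tau)$ copies of the closed branch of $\widehat T$ in direction $\tau$. Map each copy isometrically onto that branch. The result is a finite harmonic morphism. By (4), its fibre over $t$ retracts to $E_t\sim D$. ∎

## 4. Proof of Theorem B

For $i=1,2,3$, take disjoint vertex sets
$$X=\{x_1,\dots,x_{d-3}\},\quad X_i=\{u_i,x_{i,1},\dots,x_{i,d-3}\},\quad Y_i=\{y_{i,1},\dots,y_{i,d}\}.$$
Inside each of these seven sets, join every pair of vertices by $d+1$ parallel edges. Add the following single edges:

* the triangle $u_1u_2u_3$;
* $x_jx_{i,j}$ and $x_{i,j}y_{i,j}$ for $j\le d-3$;
* $u_iy_{i,j}$ for $j>d-3$.

**Edge-connectivity.** A cut that splits one of the seven sets, or separates $X_i$ from $Y_i$, has at least $d$ edges. The other cuts have $d-1$, $2d-4$ or $3d-9$ edges. All these numbers are at least $d-1$.

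**Vertex-connectivity.** The single edges form $d-2$ disjoint connected subgraphs covering $V$, which we call sheets. Delete at most $d-3$ vertices. Some sheet remains intact. Every vertex lies in or is adjacent to each sheet, except that the vertices of $X$ are not adjacent to the sheet containing the triangle. If that is the only intact sheet, then each other sheet has lost exactly one vertex, so a surviving $x_j$ keeps a neighbour $x_{i,j}$. In all cases the graph stays connected.

**The divisor.** Put $D_i=3u_i+\sum_jx_{i,j}$. For each $i$,
$$u_1+u_2+u_3+\sum_jx_j\ \sim\ D_i\ \sim\ \sum_jy_{i,j}.$$
This class has degree $d$, and it has positive rank by (F2).

**There is no morphism.** Suppose that, after attaching trees, there is a finite harmonic morphism $\varphi$ of degree at most $d$ to a tree. Fibres have at most $d$ points. Hence each of the seven vertex sets maps to a single point, and $t_i=\varphi(X_i)$ differs from $s_i=\varphi(Y_i)$.

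Each of the $d$ edges from $X_i$ to $Y_i$ covers $[t_i,s_i]$. So the preimage of the open geodesic $(t_i,s_i)$ consists of one interval in each of these edges, mapped isometrically. By harmonicity, $x_{i,1}$ and $y_{i,1}$ lie in the closure of this preimage. Thus the interval in the edge $x_{i,1}y_{i,1}$ is its whole interior, and the geodesic has length one. All $d$ edges therefore map isometrically. This gives $m(u_i)\ge3$, so the fibre over $t_i$ is $D_i$. In particular, the $t_i$ are distinct.

Let $g(t)$ be the distance from $t_1$ to the projection of $t$ onto $[t_1,t_2]$. Then $\operatorname{div}(g\circ\varphi)=D_1-D_2$. This determines $g\circ\varphi$ up to a constant. It is linear on the edges of $G$, with value $0$ on $X_1\cup Y_1$, value $2$ on $X_2\cup Y_2$, and value $1$ on the other vertices.

This function is not locally constant at $u_3$, so $t_3\in[t_1,t_2]$. By symmetry, each of the three distinct points $t_i$ lies between the other two. This is impossible in a tree. ∎

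## 5. Proof of Theorem C(1) and C(2)

From now on, graphs are loopless and all edge lengths are one. Since $\operatorname{gon}G\ge\operatorname{gon}\Gamma(G)$, only upper bounds are needed in this section.

**Proof of (1).** Apply Steps 1 and 2 to a thin positive-rank divisor of degree $d$. If $T$ is a point, then $|V|\le d$, and $\sum_{v\in V}v$ has positive rank on $G$.

Otherwise, consider a direction $\tau$ at $t\in T$. Just beyond $t$, each of the at least $d$ edges of $\delta(A(\tau))$ has an interior chip, so there are no other chips. Hence every edge with an interior chip of $D_t$ lies in $\delta(A(\tau))$. If there are three directions at $t$, they lower disjoint sets, and no edge lies in all three cuts. Then $D_t$ is supported on $V$, and (F3) finishes the proof.

It remains to treat $T=[0,L]$ with $L>0$. As $t$ increases, all $d$ chips move at unit speed. By (3), none reverses direction inside an edge. Choose a generic $\theta\in(0,\min(1,L))$. For $t\in(\theta+\mathbb Z)\cap(0,L)$, obtain $D_t^-$ and $D_t^+$ by moving every chip of $D_t$ backwards, respectively forwards, to the end of its edge.

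The chips of $D_t$ cross a cut in one direction, so $D_t^-\sim D_t^+$ on $G$. Also $D_t^+=D_{t+1}^-$ whenever $t+1<L$. Every vertex is occupied at some time in $[0,L]$, and that time is at distance less than one from one of the chosen times $t$. So every vertex lies in some $D_t^\pm$. Thus $\operatorname{gon}G\le d$. ∎

Part (2) rests on two lemmas.

**Lemma 1.** *If $\Gamma(G)$ has a positive-rank divisor of degree $d\ge2$, then it has an effective one with at least two chips on $V$.*

*Proof.* Suppose not. Let $D$ be any effective positive-rank divisor of degree $d$ with a chip on $V$. It is thin, since thinning would put a second chip on $V$. Use the notation of §2. For every $h\in M$ we have $|S(h)|\in\{d-1,d\}$.

Let $L(h)$ be the span of the classes of the edges of $S(h)$ in
$$H^1(G,\mathbb R)=\mathbb R^{E(G)}/\text{coboundaries}.$$
These classes are independent exactly when $G-S(h)$ is connected. If $G-S(h)$ is disconnected, lower one component until a chip reaches a vertex. This gives $h'\in M$ with $S(h')\subsetneq S(h)$.

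Therefore, if $|S(h)|=d-1$, then $G-S(h)$ is connected and $\dim L(h)=d-1$.

Suppose $|S(h)|=d$. Nearby points $h'\in M$ satisfy $S(h')\supseteq S(h)$, hence $S(h')=S(h)$. If $G-S(h)$ were connected, $h$ would be isolated in $\overline M$. This is impossible, since $\overline M$ is connected and $D_h\ne D$. So $\dim L(h)\le d-1$, and lowering a component as above shows that equality holds.

Thus $\dim L$ is constant on $\overline M$. Since $L(h')\supseteq L(h)$ for $h'$ near $h$, the space $L(h)$ is locally constant, hence constant.

Fix an edge $e_1$ with an interior chip of $D$. Given $v\in V$, choose $h\in M$ with $D_h(v)\ge1$. The class of $e_1$ lies in $L(0)=L(h)$. So there is $g\in\mathbb R^V$ such that
$$e\longmapsto\mathbf 1_{e=e_1}+g(e^-)-g(e^+)$$
is supported on $S(h)$. Replace $p_{e_1}$ by $p_{e_1}+\epsilon$ and $h$ by $h+\epsilon g$. Only non-integral values of $s_e$ change. By (2), the vertex coefficients of $D_h$ are unchanged for small $|\epsilon|$. By (F2), small movements of the chip on $e_1$ therefore preserve positive rank.

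Now keep the other chips fixed, and consider the positions in $[0,1]$ of this chip that give positive rank. By what we have just proved, this set meets $(0,1)$ in a nonempty open set. It is also closed, because the effective classes of degree $d-1$ form a compact subset of $\operatorname{Pic}^{d-1}(\Gamma(G))$. So it contains $0$. This gives a second chip on $V$, a contradiction. ∎

**Lemma 2.** *If a thin positive-rank divisor $D$ of degree $d$ on $\Gamma(G)$ has $k\ge1$ chips outside $V$, then $\operatorname{gon}G\le d+k-1$.*

*Proof.* Choose one edge $e_0$ with an interior chip, and move that chip to $e_0^-$. Replace every other interior chip by one chip at each end of its edge. The resulting divisor $D'$ has degree $d+k-1$.

Given $v\in V$, choose $h\in M$ with $D_h(v)\ge1$ and $h(e_0^-)=0$. Put $h'=\lfloor h\rfloor$. For an edge $e$, write $\Delta=h(e^-)-h(e^+)$, and define $\Delta'$ likewise from $h'$. Then $\lfloor\Delta\rfloor\le\Delta'\le\lceil\Delta\rceil$, and $\Delta'=\lceil\Delta\rceil$ on $e_0$.

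The contributions of $e$ to the coefficients at $(e^+,e^-)$ are as follows.

| Edge | In $D_h$ | In $D'+\operatorname{div}h'$ |
|---|---|---|
| $p_e=0$ | $(\lfloor\Delta\rfloor,\,-\lceil\Delta\rceil)$ | $(\Delta',\,-\Delta')$ |
| $p_e>0$, $e\ne e_0$ | $(\lfloor\Delta+p_e\rfloor,\,1-\lceil\Delta+p_e\rceil)$ | $(\Delta'+1,\,1-\Delta')$ |
| $e=e_0$ | $(\lfloor\Delta+p_e\rfloor,\,1-\lceil\Delta+p_e\rceil)$ | $(\lceil\Delta\rceil,\,1-\lceil\Delta\rceil)$ |

In every row, the last pair dominates the middle pair. So $D'+\operatorname{div}h'$ is effective and contains $v$. ∎

**Proof of (2).** For $d=1$, move the single chip to a vertex. For $d\ge2$, Lemma 1 and thinning give a thin positive-rank divisor with $k\le d-2$ chips outside $V$. Apply (F3) if $k=0$, and Lemma 2 otherwise. The statement about subdivisions follows from the inequalities in (F3). ∎

## 6. Proof of Theorem C(3) and C(4)

By (F3), a positive-rank divisor on $\Gamma(G)$ supported at vertices and edge midpoints has positive rank on $\sigma_2(G)$. *Firing* a vertex set sends one chip along each edge leaving it. In this section, $|D|$ denotes the linear system on the finite graph $G$.

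### Proof of (3)

Take vertices $o$ and $a_i,b_i$ for $i\in\mathbb Z/3$. Join $a_i$ to $b_i$ by five parallel edges, and add single edges $oa_i$ and $a_ib_{i+1}$. Call this graph $G_4$, and put $B_i=\{a_i,b_i\}$.

Place one chip at $o$ and one at the midpoint of each edge $a_ib_{i+1}$. For each $i$, the three chips on the edges leaving $B_i$ can move a distance $1/2$ towards $B_i$. They then occupy $a_i$, $b_i$ and the midpoint of $oa_i$. By (F2), $\operatorname{gon}\sigma_2(G_4)\le4$.

Suppose $D$ has degree four and positive rank on $G_4$. By (F1), members of $|D|$ differ by firings of $o$ and of the sets $B_i$. Firing $B_i$ adds
$$(-2a_i+a_{i-1}+o)+(b_{i+1}-b_i).$$
Hence two quantities are constant for $E\in|D|$: the number $\alpha$ of chips on $\{o,a_1,a_2,a_3\}$, and the residue
$$4E(a_1)+2E(a_2)+E(a_3)\pmod 7.$$
Positive rank forces $1\le\alpha\le3$.

* **$\alpha=1$.** The weights $0,4,2,1$ of $o,a_1,a_2,a_3$ are distinct. So only one of these vertices is ever occupied.
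* **$\alpha=2$.** The only coincidences between sums of two weights are $0+1\equiv4+4$, $0+2\equiv1+1$ and $0+4\equiv2+2$. So at most three of the four vertices are ever occupied.
* **$\alpha=3$.** Choose $E_i\in|D|$ containing $b_i$. Let $(x,y,z)$ be the coefficients of $E_1$ at $(a_1,a_2,a_3)$. Up to firings of $o$, we get $E_2$ from $E_1$ by firing $B_1$, and $E_3$ by firing $B_1$ and $B_2$. Up to multiples of $(1,1,1)$, their coefficients are therefore $(x-2,y,z+1)$ and $(x-1,y-2,z+1)$. Every $E\in|D|$ satisfies $E(a_{i-1})+E(a_{i+1})-2E(a_i)\le3$. Thus
$$x+y-2z\le3,\qquad y+z-2x\le-2,\qquad z+x-2y\le-1.$$
Both sides sum to zero, so all three are equalities. The first two then give $3(x-z)=5$.

Each case is contradictory, so $\operatorname{gon}G_4\ge5$.

For $d>4$, add $d-4$ new vertices, each joined to $o$ by $d+1$ edges. One extra chip on each gives $\operatorname{gon}\sigma_2(G)\le d$. By (F1), a positive-rank divisor of degree $d$ on $G$ keeps a constant positive number of chips on each new vertex. It would restrict to a positive-rank divisor of degree at most four on $G_4$, which is impossible. ∎

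### Proof of (4)

**Construction.** Fix integers $R,q\ge2$ and put $N=2^R$. Take the rooted tree of depth $N$ in which every non-leaf node has $q^2$ children. Consider the following random experiment.

1. Choose $s$ uniformly from $\{0,\dots,R-1\}$.
2. Choose $j$ uniformly among the odd multiples of $2^s$ in $(0,N)$.
3. Choose a uniform node $c$ of depth $j$.
4. Choose independent uniform descendants $x,y$ of $c$ at depth $j+2^s$.

Choose an integer $W$ that is at least $q$ times the number of nodes. We also require that $W\Pr(\omega)$ is an integer for every outcome $\omega=(s,j,c,x,y)$, and that
$$m_i=W/q^{2i+1}$$
is an integer for $0\le i<N$.

The graph $G$ has a vertex set $B_c$, called a *cluster*, for each node $c$. Its vertices and edges are as follows.

* Each $B_c$ contains a *hub* $r_c$ and a *port* $p_c$.
* If $c$ has depth $i$ and $c'$ is a child of $c$, join $r_c$ to $p_{c'}$ by $m_i$ parallel edges.
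* For each outcome $\omega$ with $x\ne y$, create $W\Pr(\omega)$ *links*. A link is a single edge joining a new vertex of $B_x$ to a new vertex of $B_y$.
* Finally, join every pair of vertices in the same cluster by $2W+1$ parallel edges.

**Upper bound after subdivision.** Put one chip on every hub, port and link midpoint. Put $m_i$ further chips on every hub of depth $i<N$.

For a non-root node $x$, consider the union of the clusters of $x$ and its descendants. The edges leaving it are links, together with the edges from $p_x$ to the parent's hub. We can move one chip a distance $1/2$ inwards along each of them. This occupies all link ends in $B_x$, because links join distinct nodes of equal depth. By (F2),
$$\operatorname{gon}\sigma_2(G)\le W\Big(1+\frac{N+2}{q}\Big). \tag{6}$$

**Lower bound before subdivision.** Let $D$ be an effective positive-rank divisor on $G$ of degree at most $2W$. We show that almost every link carries at least two chips.

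By (F1), if $E=D+\operatorname{div}f$ is effective, then $f$ is constant on each cluster. Write $f(c)$ for its value on $B_c$. It follows that the number of chips on the two ends of a link is constant on $|D|$. So is the number $n_c$ of chips on $r_c$ and the ports of the children of $c$. We have $\sum_cn_c\le2W$.

If $c'$ is a child of a node $c$ of depth $i$, put
$$z_{c'}(E)=\lfloor E(p_{c'})/m_i\rfloor\ge0.$$
Then $z_{c'}(E)=z_{c'}(D)+f(c)-f(c')$. For a descendant $x$ of $c$, let $Z_{c,x}(E)$ be the sum of the $z$'s along the path from $c$ to $x$, excluding $c$. For a link belonging to the outcome $(s,j,c,x,y)$, the coefficient of $E$ at its end in $B_x$ is
$$\text{const}+Z_{c,x}(E)-Z_{c,y}(E). \tag{7}$$

Call $(c,x)$ *live* if $Z_{c,x}(E)>0$ for some $E\in|D|$, and in that case fix such a witness $E_{c,x}$. A link carries at least two chips in each of the following cases.

* Neither $(c,x)$ nor $(c,y)$ is live. Then the coefficients at both ends are constant on $|D|$, and both must be positive.
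* Both are live, and $Z_{c,y}(E_{c,x})=Z_{c,x}(E_{c,y})=0$. Then (7) takes two values that differ by at least two.

There are two ways for an outcome to fall outside these cases. We bound the probability of each.

*A witness is nonzero on the other path.* For any $E\in|D|$ and any node $u$ of depth $i$, the proportion of children $u'$ with $z_{u'}(E)>0$ is at most $n_u/(m_iq^2)$. This bound does not depend on $E$. Its average over the nodes of depth $i$ is at most
$$\frac{2W}{q^{2i}m_iq^2}=\frac2q.$$
Given $s,j,c$, the path to $y$ is independent of $x$, hence of $E_{c,x}$. Apply the union bound along that path, and then average over $c$. The probability that $(c,x)$ is live and $Z_{c,y}(E_{c,x})>0$ is at most $2N/q$. Including the symmetric event gives at most $4N/q$.

*Exactly one path is live.* Take a uniform root-to-leaf path $c_0,\dots,c_N$. For an interval $J$ of depths, let $A_J$ be the event that $z_{c_i}$ is not identically zero on $|D|$ for some $i\in J$. Let $\pi_s$ be the average of $\Pr(A_J)$ over the dyadic intervals $J=(a2^s,(a+1)2^s]\subset(0,N]$.

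Fix $s$ and $j$, and put $I=(j,j+2^s]$ and $I^-=(j-2^s,j]$. The event $A_{I^-}$ is determined by the node $c$ at depth $j$. If exactly one of $(c,x)$ and $(c,y)$ is live, then the liveness of one of them disagrees with $A_{I^-}$. So this has probability at most
$$2\Pr(A_I\triangle A_{I^-})=4\Pr(A_{I^-\cup I})-2\Pr(A_I)-2\Pr(A_{I^-}).$$
Averaging over $j$ gives $4(\pi_{s+1}-\pi_s)$. Averaging over $s$ gives
$$\frac{4(\pi_R-\pi_0)}R\le\frac4R.$$

Finally, $\Pr(x=y)\le q^{-2}$. Every link carries at least one chip, and distinct links have disjoint ends. Hence every such $D$ satisfies
$$\deg D\ge W\Big(2-\frac4R-\frac{4N}{q}-\frac2{q^2}\Big).$$
If no such $D$ exists, then $\operatorname{gon}G>2W$. In either case, (6) gives
$$\frac{\operatorname{gon}G}{\operatorname{gon}\sigma_2(G)}\ \ge\ \frac{2-4/R-4N/q-2/q^2}{1+(N+2)/q}.$$
Choose $R$ large, and then $q$ much larger than $N=2^R$. The right side then exceeds $2-\varepsilon$. ∎
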